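\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Twisted quantum group C*-algebras]{C*-algebras of twisted
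$q$-deformations: classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected compact simple Lie group, and let $G_q^c$,
$0<q<1$, be one of the twisted deformations of $G$ introduced by Levendorskii
and Soibelman and by Neshveyev and Yamashita. We classify the $C^*$-algebras
$C(G_q^c)$ up to isomorphism and up to stable isomorphism. The invariant is the
Dynkin diagram of $G$ together with a matrix of phases read off from $c$, taken
up to complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide when two twisted $q$-deformations of compact simple Lie
groups have isomorphic $C^*$-algebras. Let $G$ be a simply connected compact
simple Lie group with weight lattice $P$ and root lattice $Q$. A \emph{twist}
for $G$ is a function $c\colon P\times P\to\TT$, with
$c(0,\cdot)=c(\cdot,0)=1$, whose coboundary is $Q$-invariant in each of its
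three variables. For $0<q<1$, conjugating the coproduct of $U_q(\mathfrak g)$
by $c$ produces a compact quantum group $G_q^c$. When $c$ is a $2$-cocycle these
are the multiparameter quantum groups of Levendorskii and Soibelman
\cite{LS, Wang}. The general construction is due to Neshveyev and Yamashita
\cite{NY1, NY2}.

The question of what the $C^*$-algebra of such a quantum group remembers is as
old as the subject. Woronowicz showed that $C(\SU_q(2))$ is the same for all
$q\in(-1,1)$ \cite{Wor}. Nagy proved that $C(\SU_q(3))$ is independent of
$q\in(0,1)$ \cite{Nagy}, and Giselsson confirmed his conjecture that this holds
for every $G$ \cite{Gis}. The twisted algebras are harder to compare. Their
irreducible representations are built from those of noncommutative tori
\cite{LS} (see \cite{GJ} for a recent study of deformations of
$\mathrm{U}(3)$), so most of them are not of type~I. The type~I examples studied
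in \cite{NY1} are all $KK$-equivalent to $C(G)$, so $K$-groups do not separate
them. Nor can Giselsson's isomorphisms simply be twisted: they are shown to
respect right translations by the maximal torus, and twisting involves the left
translations too. To our knowledge, the isomorphism problem for the algebras
$C(G_q^c)$ has been open for every $G$ of rank at least two.

Our main theorem solves it. Let $\alpha_i$ and $\varpi_i$, for $i\in I$, be the
simple roots and the fundamental weights, and put
\[
t_{ij}(c):=c(\alpha_i,\varpi_j)\,\overline{c(\varpi_j,\alpha_i)}
\qquad\text{for distinct } i,j\in I.
\]

\begin{theoremintro}\label{thm:main}
Let $G$ and $G'$ be simply connected compact simple Lie groups, let $c$ and $c'$
be twists for them, and let $q,q'\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item $C(G_q^c)\cong C({G'}_{q'}^{c'})$;
\item $C(G_q^c)\otimes\Kk\cong C({G'}_{q'}^{c'})\otimes\Kk$; and
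\item there are an isomorphism $f\colon I\to I'$ of Dynkin diagrams and a sign
    $\epsilon\in\{1,-1\}$ such that $t_{f(i)f(j)}(c')=t_{ij}(c)^\epsilon$ for
    all distinct $i,j\in I$.
\end{enumerate}
\end{theoremintro}

Two special cases are recorded in Corollaries \ref{cor:LS} and~\ref{cor:SUn}.
The Levendorskii--Soibelman twists of $G$ form a torus of dimension
$|I|(|I|-1)/2$, and the $C^*$-algebra determines the point of this torus up to
an explicit finite ambiguity. Also, by \cite{NY2}, every compact quantum group
that is not of Kac type and has the fusion rules and dimension function of
$\SU(n)$ is of the form $\SU(n)_q^c$. So Theorem~\ref{thm:main} classifies the
$C^*$-algebras of all of these quantum groups.

We prove that (2) implies (3) in Section~\ref{sec:reconstruction}. The primitive
ideal space yields the Bruhat order on the Weyl group, with a noncommutative
torus attached to each element. The index maps between these tori are
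contractions by coroots. They single out classes in $K_0$ whose traces give the
numbers $t_{ij}(c)$, and connectedness of the Dynkin diagram leaves only one
sign undetermined. Index maps between subquotients were used in a similar way to
reconstruct number fields in \cite{KT, BT}.

Section~\ref{sec:deformation} supplies the isomorphisms. Twists with the same
invariant can differ by the twist that turns $q$ into $-q$, so we have to deform
$C(G_q)$ through $q=0$ while respecting both torus actions. That Soibelman's
representations have limits at $q=0$ is known from the work of Matassa and
Yuncken \cite{MY}, and we use the induction over the Bruhat order developed by
Nagy and Giselsson. Most of the effort goes into proving that the intertwiners
between Soibelman's representations are continuous in $q$ for the operator norm.
This lets us carry out the inductive step equivariantly.

\section{Reconstruction of the Dynkin diagram and the twist}
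\label{sec:reconstruction}

Throughout, $T$ is a maximal torus of $G$, so $P=\widehat T$, and $W$ is the
Weyl group, with length function $\ell$ and Bruhat order $\le$. We write
$v\lessdot w$ if $w$ covers $v$; in that case $w=vs_\gamma$ for a unique
positive root $\gamma$. We put $\rho=\sum_i\varpi_i$ and
$Q_+=\sum_i\NN\alpha_i$. Short roots have square length $2$, and $q_i=q^{d_i}$
with $d_i=(\alpha_i,\alpha_i)/2$. We write $(\delta_n)_{n\ge0}$ for the standard
basis of $\ell^2=\ell^2(\NN)$, and $\Tt\subseteq\Bb(\ell^2)$ for the Toeplitz
algebra. Let
\[
\Gamma=\{(\lambda,\mu)\in P\times P:\lambda-\mu\in Q\}
\quad\text{and}\quad
\Gamma_w=\{(w\mu,\mu):\mu\in P\}.
\]

By a \emph{graded} $C^*$-algebra we mean one with a continuous action of the
torus $\widehat\Gamma$. If $B$ is graded and $\sigma$ is a normalised
$2$-cocycle on $\Gamma$, then $B_\sigma\subseteq B\otimes C^*(\Gamma,\sigma)$ is
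the closed span of the elements $x\otimes\mathsf u_g$ with $x\in B$ of degree
$g$; this is Rieffel's deformation \cite{Rie}. The functor $B\mapsto B_\sigma$
is exact, and $(B_\sigma)_{\sigma'}\cong B_{\sigma\sigma'}$. In particular $B$
and $B_\sigma$ have the same lattice of graded ideals. Up to graded isomorphism,
$B_\sigma$ depends only on the cohomology class of $\sigma$, that is, on the
commutator bicharacter $\sigma(g,h)\overline{\sigma(h,g)}$.

For real $q$ with $0<|q|<1$, we make $U_q(\mathfrak g)$ a Hopf $*$-algebra by
\[
\Delta K_i=K_i\otimes K_i,\quad \Delta F_i=F_i\otimes1+K_i\otimes F_i,\quad
K_i^*=K_i,\quad F_i^*=q_i^{-1}K_iE_i.
\]
Modules are finite dimensional, and $K_i$ acts by $q^{(\lambda,\alpha_i)}$ in
weight $\lambda$. Their matrix coefficients form a $*$-algebra $\Oo(G_q)$ with
enveloping $C^*$-algebra $C(G_q)$. A matrix entry whose row has weight $\lambda$
and whose column has weight $\mu$ has degree $(\lambda,\mu)$. A twist $c$
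defines a $2$-cocycle
\[
\sigma_c\big((\lambda,\mu),(\lambda',\mu')\big)
=c(\lambda,\lambda')\overline{c(\mu,\mu')}
\]
on $\Gamma$, and $C(G_q^c)=C(G_q)_{\sigma_c}$. Indeed, the product is that of
\cite[Section~1.2]{NY1}. The involutions agree because the corepresentation
matrices remain unitary:
$\mathsf u_{(\lambda,\mu)}\mathsf u_{(\lambda',\mu)}^*$ does not depend on
$\mu$, and $\mathsf u_{(\lambda,\mu)}^*\mathsf u_{(\lambda,\mu')}$ does not
depend on $\lambda$. For $\beta\in Q$ and $\mu\in P$, the commutator bicharacter
of $\sigma_c$ takes the value
\begin{equation}\label{eq:theta}
\theta_c(\beta,\mu):=c(\beta,\mu)\overline{c(\mu,\beta)}
\end{equation}
on every pair $\big((\beta,0),(\mu,\nu)\big)$. So $\theta_c$ is a bicharacter of
$Q\times P$ that is alternating on $Q$. Since
$\Gamma=(Q\times0)\oplus\Gamma_e$ and $\sigma_c$ is trivial on $\Gamma_e$, the
bicharacter $\theta_c$ determines the class of $\sigma_c$.

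We next describe Soibelman's representations, allowing every $q\in(-1,1)$ for
later use. We need the following from \cite{Kas}. The irreducible module of
highest weight $\lambda$ over $\mathbb Q(q)$ has a basis of weight vectors, the
global basis, in which the generators and the invariant form have Laurent
polynomial entries. The Gram matrix is regular at $q=0$ and equals the identity
there. The span $L$ of this basis over the rational functions regular at $0$
satisfies $L=\bigoplus_kF_i^{(k)}(L\cap\ker E_i)$ for each $i$, where
$F_i^{(k)}$ is the divided power.

For $0<|q|<1$ the specialised module is irreducible, so the Gram matrix is
invertible. It is therefore positive definite on all of $(-1,1)$.
Orthonormalising, we identify these modules with one $P$-graded Hilbert space
$V_\lambda$ with a fixed real basis. Near each point of $(-1,1)$, and for each
$i$, there is a real orthonormal basis of $V_\lambda$, analytic in $q$, which is
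a union of \emph{$i$-strings}: normalisations of vectors
$\xi,F_i\xi,\dots,F_i^{(m)}\xi$, where $\xi$ is a weight vector in $\ker E_i$.
Near $0$ this follows from the decomposition of $L$.

The fundamental matrix of $\SU_q(2)$ is represented on $\ell^2$ by
\begin{equation}\label{eq:su2}
u=\begin{pmatrix}a&-qb\\ b&a^*\end{pmatrix},\qquad
a\delta_n=\sqrt{1-q^{2n}}\,\delta_{n-1},\qquad b\delta_n=-q^n\delta_n.
\end{equation}
Restricting the matrix $u^\lambda$ of $V_\lambda$ to the $i$th copy of
$\SU_{q_i}(2)$ gives a unitary $U_i^\lambda\in\Bb(V_\lambda)\otimes\Tt$. On a
string with $m+1$ elements, $U_i^\lambda$ is the restriction of
$u_1\cdots u_m\in\Bb((\CC^2)^{\otimes m})\otimes\Tt$, with parameter $q_i$, to
the string generated by the highest weight vector. The vectors of the latter
string, before normalisation, are polynomial in $q_i$ and never zero. So
$U_i^\lambda$ extends to a norm-analytic function of $q\in(-1,1)$.

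Let $\Ff$ be the free $\Gamma$-graded $*$-algebra on the entries of all the
$u^\lambda$. For a word $\bi=(i_1,\dots,i_l)$ in $I$, let
$H_\bi=(\ell^2)^{\otimes l}$ and $\Omega=\delta_0^{\otimes l}$, and let
$p_\Omega$ be the projection onto $\CC\Omega$. Define
$\pi_\bi\colon\Ff\to\Tt^{\otimes l}$ and
$\Pi_\bi\colon\Ff\to C(T,\Tt^{\otimes l})$ by
\[
\pi_\bi(u^\lambda)=U^\lambda_{i_1}\cdots U^\lambda_{i_l}
\quad\text{and}\quad
\Pi_\bi(x)(t)=\mu(t)\pi_\bi(x)\ \text{ for $x$ of degree }(\nu,\mu),
\]
where the $k$th factor acts on the $k$th leg of $H_\bi$. For $q\ne0$ these maps
factor through $\Oo(G_q)$. Give
$\delta_{n_1}\otimes\dots\otimes\delta_{n_l}$ the degree
$\sum_kn_ks_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\in Q$. From \eqref{eq:su2} and
induction on $l$ we see that, for $x$ of degree $(\nu,\mu)$,
\begin{equation}\label{eq:degree}
\pi_\bi(x)\text{ raises degrees by }s_{i_1}\cdots s_{i_l}\mu-\nu.
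\end{equation}
So $\Pi_\bi$ is graded for a grading of $C(T,\Tt^{\otimes l})$ that does not
depend on $q$. If $\bi$ is reduced, then the degrees in $H_\bi$ lie in $Q_+$,
the homogeneous subspaces are finite dimensional, and the one of degree zero is
$\CC\Omega$.

For $z\in\TT$ let $\operatorname{ev}_{k,z}$ be the character $a\mapsto z$ of
$\Tt$, applied in the $k$th leg. It replaces the $k$th factor of
$\pi_\bi(u^\lambda)$ by $\alpha_{i_k}^\vee(z)\in T$. Moving this element to the
right by means of \eqref{eq:degree}, we obtain
\begin{equation}\label{eq:face}
\operatorname{ev}_{k,z}\big(\Pi_\bi(x)(t)\big)
=D_z\,\Pi_\bj(x)\big(\gamma^\vee(z)t\big)\,D_z^*.
\end{equation}
Here $\bj$ is $\bi$ without its $k$th letter,
$\gamma=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$, and $D_z$ is a diagonal unitary
that fixes $\Omega$ and does not depend on $q$. The intersection of the kernels
of all the $\operatorname{ev}_{k,z}$ is $\Kk(H_\bi)$.

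Fix a reduced word for each $w\in W$, and write $H_w$ and $\Pi_w$ accordingly.
For $q\in(-1,1)$ and a lower set $X\subseteq W$, let $A_q^X$ be the closure of
$(\bigoplus_{w\in X}\Pi_w)(\Ff)$, and put $A_q=A_q^W$. Let $z_{v,\lambda}$ be
the entry of $u^\lambda$ of degree $(v\lambda,\lambda)$. For $0<q<1$,
Soibelman's theory (\cite{Soi}; see \cite[Section~2 and Proposition~3.3]{NT})
tells us the following, where $\bi$ is a reduced word for $w$.
\begin{itemize}
\item[(S1)] $A_q=C(G_q)$, and the unitary equivalence class of $\pi_\bi$ depends
    only on $w$.
\item[(S2)] $\pi_\bi$ annihilates the entries of $u^\lambda$ of degree
    $(\nu,\lambda)$ with $\nu\notin w\lambda+Q_+$. It annihilates $z_{v,\rho}$
    unless $v\le w$.
\end{itemize}
By analyticity, (S2) holds for all $q\in(-1,1)$. With $w'=s_{i_1}w$, the only
weight of $V_\lambda$ in
$(w\lambda+\ZZ\alpha_{i_1})\cap(w'\lambda+Q_+)$ is $w'\lambda$. So (S2) and
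induction give
\begin{equation}\label{eq:z}
\pi_\bi(z_{w,\lambda})=\pm\,b^{m_1}\otimes\dots\otimes b^{m_l},\qquad
m_k=\ip{s_{i_{k+1}}\cdots s_{i_l}\lambda,\alpha_{i_k}^\vee},
\end{equation}
with parameter $q_{i_k}$ in the $k$th leg. For $\lambda=\rho$ every $m_k$ is
positive.

Put $V=V_\rho$, and let $\xi_w\in V$ be the basis vector of weight $w\rho$. For
any word $\bi$ and any $N\ge1$, define an isometry
\[
J_N\colon H_\bi\to V^{\otimes N}\otimes H_\bi,\qquad
J_N\eta=\pi_\bi(u^\rho)_N\cdots\pi_\bi(u^\rho)_1(\xi_e^{\otimes N}\otimes\eta),
\]
where the subscript indicates the copy of $V$ that is acted on.

\begin{lem}\label{lem:intertwiners}
Let $q\in(-1,1)$.
\begin{enumerate}
\item If $\bi$ is reduced, then $J_N$ does not increase heights of degrees in
    $H_\bi$, and $(1\otimes(1-p_\Omega))J_N\to0$ strongly as $N\to\infty$. The
    vector $\Omega$ is cyclic for $\pi_\bi$.
\item If $\bi$ and $\bj$ are reduced words for the same element, there is a
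    unique unitary $R\colon H_\bi\to H_\bj$ that fixes $\Omega$ and intertwines
    $\pi_\bi$ with $\pi_\bj$. It preserves degrees, and is analytic in $q$ on
    each homogeneous subspace.
\item For $G=\SU(2)$, there is a unitary
    $R\colon\ell^2\otimes L^2(\TT)\to\ell^2\otimes\ell^2$ that intertwines
    $\Pi_{(1)}$ with $\pi_{(1,1)}$. Its restriction to each
    $\delta_n\otimes L^2(\TT)$ is continuously differentiable in norm as a
    function of $q$, and the compression of $R^*\frac{dR}{dq}$ to
    $\delta_0\otimes L^2(\TT)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The components of $J_N$ are the products of $N$ components of $J_1$. By (S2)
and \eqref{eq:degree}, all components of $J_1$ strictly lower the height, apart
from $\pi_\bi(z_{w,\rho})$. This one preserves degrees, and has norm at most
$|q|$ on $\Omega^\perp$ by \eqref{eq:z}. Let $\eta$ be homogeneous of height
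$h$. A product that takes $\eta$ to a nonzero vector of $\Omega^\perp$ has at
most $h$ factors other than $\pi_\bi(z_{w,\rho})$. There are $O(N^h)$ such
products, and each gives a vector of norm at most $|q|^{N-h}\|\eta\|$. This
proves the convergence. Hence $\eta=J_N^*J_N\eta$ is a limit of vectors in
$J_N^*(V^{\otimes N}\otimes\Omega)\subseteq\pi_\bi(\Ff)\Omega$.

(2) For $0<q<1$ an intertwiner exists by (S1), and it preserves $\CC\Omega$ by
\eqref{eq:z}. So $\ip{\pi_\bi(x)\Omega,\Omega}=\ip{\pi_\bj(x)\Omega,\Omega}$ for
$x\in\Ff$. By analyticity this holds for all $q$. By~(1), the formula
$R\pi_\bi(x)\Omega=\pi_\bj(x)\Omega$ defines the required unitary. For
analyticity near a given $q$, choose homogeneous elements $x$ for which the
vectors $\pi_\bi(x)\Omega$ form a basis of the given subspace.

(3) The first column of $\pi_{(1,1)}(u)$ consists of
$A=a\otimes a-qb\otimes b$ and $B=b\otimes a+a^*\otimes b$. The operator $B$ is
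normal, and
\[
A^*A+B^*B=1=AA^*+q^2B^*B,\qquad AB=qBA,\qquad AB^*=qB^*A.
\]
Let $H^k$ be the closed span of the $\delta_m\otimes\delta_n$ with $m-n=k$. Then
$A$ preserves $H^k$, and $BH^k\subseteq H^{k+1}$. For $k\ge0$, the kernel of $A$
in $H^k$ is spanned by
\[
\sum_{j\ge0}q^{j(j+k)}\prod_{m=1}^j\big((1-q^{2m})(1-q^{2m+2k})\big)^{-1/2}\,
\delta_{j+k}\otimes\delta_j.
\]
Let $\Omega_k$ be the normalisation of this vector, and let $\Omega_{-k}$ be its
image under the flip. The first two derivatives of $\Omega_k$ are locally
bounded in $q$, uniformly in $k$. The relations show that $B$ restricts to a
unitary of $\ker A$. So $B\Omega_k=\pm\Omega_{k+1}$, and evaluation at $q=0$
shows that the sign is $-$. The relations now imply that
\[
R(\delta_n\otimes z^k)=\prod_{m=1}^n(1-q^{2m})^{-1/2}A^{*n}\Omega_{k+n}
\]
defines an isometry that intertwines $a\otimes z$, $b\otimes z$ and their
adjoints with $A$, $B$ and their adjoints. It has the stated differentiability.
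The compression vanishes because the $\Omega_k$ are real unit vectors in fixed,
mutually orthogonal subspaces.

At $q=0$ the map $R$ is a bijection between the standard bases. Let $q\neq0$. On
the orthogonal complement of the range of $R$, the operator $A$ is injective and
$AA^*\ge1-q^2$. So $A^*A$ and $AA^*$ are unitarily equivalent there, which
forces $B=0$ there. If $k\ge0$ and
$B\sum_j\eta_j\delta_{j+k}\otimes\delta_j=0$, then comparing coefficients gives
$|\eta_{j+1}|\ge|\eta_j|$ for all $j$, so all $\eta_j$ vanish. The same argument
applies to $B^*$ on $H^{-k}$. Since $\ker B=\ker B^*$, the operator $B$ is
injective, and so $R$ is onto.
\end{proof}

Any word $\bj$ can be turned into the chosen reduced word of some $v\in W$ by
braid moves and by replacing consecutive letters $(i,i)$ with $(i)$. The element
$v$ is the Demazure product of $\bj$, and is the product of a reduced subword of
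$\bj$. A braid move conjugates $\Pi_\bj$ by a unitary as in
Lemma~\ref{lem:intertwiners}(2), acting on some of the legs. If $\bj'$ comes
from $\bj$ by a move of the second kind, then Lemma~\ref{lem:intertwiners}(3),
with parameter $q_i$, and \eqref{eq:face} give
\[
\Pi_\bj(x)(t)=R\Big(\int_\TT^\oplus
D_z\,\Pi_{\bj'}(x)(\gamma^\vee(z)t)\,D_z^*\,dz\Big)R^*.
\]
Fixing a sequence of moves, we obtain unital $*$-homomorphisms
\begin{equation}\label{eq:psi}
\psi_\bj^q\colon C(T,\Bb(H_v))\to C(T,\Bb(H_\bj))
\quad\text{with}\quad\Pi_\bj=\psi_\bj^q\circ\Pi_v,
\end{equation}
which depend on $q$ only through finitely many conjugations by unitaries $R$.

For $0<q<1$ the next lemma is a form of \cite[Theorem~3.1]{NT}.

\begin{lem}\label{lem:series}
Let $q\in(-1,1)$, and let $w$ be a maximal element of a lower set
$X\subseteq W$. The kernel of $A_q^X\to A_q^{X\setminus\{w\}}$ is
$C(T,\Kk(H_w))$.
\end{lem}

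\begin{proof}
A proper subword of a reduced word for $w$ has Demazure product $v<w$. So by
\eqref{eq:face} and \eqref{eq:psi}, elements of the kernel are annihilated by
every $\operatorname{ev}_{k,z}$, and hence lie in $C(T,\Kk(H_w))$. Conversely,
the kernel contains the image of $z_{w,\rho}$ by (S2). By \eqref{eq:z} and
functional calculus it contains the constant function $p_\Omega$. Multiplying by
the $z_{w,\lambda}$ and their adjoints, we find that it contains $C(T)p_\Omega$.
Since $\Omega$ is cyclic, it contains $C(T,\Kk(H_w))$.
\end{proof}

For the rest of this section, $q,q'\in(0,1)$, and $A=C(G_q^c)$ and
$A'=C({G'}_{q'}^{c'})$. Objects attached to $A'$ carry a prime. Twisting
Lemma~\ref{lem:series} by $\sigma_c$, we obtain quotients $A^X$ and subquotients
$A(w)=C(T,\Kk(H_w))_{\sigma_c}$ of $A$. The function $\mu p_\Omega$ has degree
$(w\mu,\mu)$, so the full corner $p_\Omega A(w)p_\Omega$ is the noncommutative
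torus $C^*(\Gamma_w,\sigma_c)$. With $Y_w=\Prim A(w)$, we have
$\Prim A^X=\bigsqcup_{w\in X}Y_w$. We first show that this partition can be seen
without the grading.

\begin{lem}\label{lem:bruhat}
For every homeomorphism $\Prim A\to\Prim A'$ there is an order isomorphism
$\phi\colon W\to W'$ such that each $Y_w$ is carried onto $Y'_{\phi(w)}$.
\end{lem}

\begin{proof}
The primitive ideal space of a noncommutative torus is a torus on which the dual
action is transitive (see \cite{OPT}). So each $Y_w$ is a connected Hausdorff
$\widehat\Gamma$-orbit. If $v\lessdot w$, then $\ker\Pi_w\subseteq\ker\Pi_v$ in
$A_q$ by \eqref{eq:face}. Hence $\Pi_w$ is faithful on $A_q^{[e,w]}$, in which
$C(T,\Kk(H_w))$ is therefore essential. Annihilators of graded ideals are
graded, so $A(w)$ is essential in $A^{[e,w]}$. Thus
\begin{equation}\label{eq:closure}
\overline{Y_w}=\textstyle\bigcup_{v\le w}Y_v.
\end{equation}
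Take $y\in Y_w$. The set $\widehat\Gamma\cdot\overline{\{y\}}$ is closed because
$\widehat\Gamma$ is compact, so $\overline{\{y\}}$ meets $Y_v$ exactly when
$v\le w$. It meets $Y_w$ only in $y$. It follows that $\ell(w)$ is the greatest
length of an increasing chain of primitive ideals starting at $y$. So
homeomorphisms preserve $\bigcup_{\ell(w)=m}Y_w$ for each $m$. By
\eqref{eq:closure}, the sets $Y_w$ are the connected components of these spaces,
and the resulting bijection $\phi$ is an order isomorphism.
\end{proof}

Choose a real skew-symmetric form $\Theta$ on $\Gamma$ such that $\sigma_c$ is
cohomologous to $e^{\pi\mathrm i\Theta}$, and put
$\Theta_w(\mu,\nu)=\Theta((w\mu,\mu),(w\nu,\nu))$. We use Elliott's description
of the $K$-theory of noncommutative tori \cite{Ell}. The algebras
$C^*(\Gamma_w,e^{\pi\mathrm is\Theta})$, $s\in[0,1]$, form a continuous field
whose evaluation maps are isomorphisms in $K$-theory. This identifies
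$K_*(A(w))$ with $K_*(C(T))=\bigwedge P$, and $[p_\Omega]$ with $1$. All tracial
states of $C^*(\Gamma_w,\sigma_c)$ induce the same functional
$\operatorname{tr}_w$ on $K_0$, and, with a suitable sign convention,
\begin{equation}\label{eq:trace}
\operatorname{tr}_w(1)=1\quad\text{and}\quad
\operatorname{tr}_w(\mu\wedge\nu)=\Theta_w(\mu,\nu).
\end{equation}

For a root $\gamma$, let $\iota_\gamma$ be contraction by $\gamma^\vee$ on
$\bigwedge P$. Since $\gamma^\vee\colon P\to\ZZ$ is onto,
\begin{equation}\label{eq:koszul}
\ker\iota_\gamma=\operatorname{im}\iota_\gamma=\textstyle\bigwedge(\ker\gamma^\vee).
\end{equation}
If $v\lessdot w$, the subquotient of $A$ with spectrum $Y_v\cup Y_w$ is an
extension of $A(v)$ by $A(w)$.

\begin{lem}\label{lem:index}
Let $v\lessdot w=vs_\gamma$ with $\gamma$ positive. The boundary map
$K_*(A(v))\to K_{*+1}(A(w))$ is $\pm\iota_\gamma$, with a sign that depends only
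on the parity of $*$.
\end{lem}

\begin{proof}
Twist the extension by the whole field of cocycles $e^{\pi\mathrm is\Theta}$.
Naturality of the boundary map then reduces the claim to the case $\Theta=0$.
There is a unique $k$ such that deleting the $k$th letter of the word for $w$
leaves a word for $v$, and the corresponding root in \eqref{eq:face} is
$\gamma$. Deleting any other letter leaves a word whose Demazure product lies in
$[e,w]\setminus\{v,w\}$. So $\Pi_w$ maps our subquotient into
$C(T,\Kk\otimes\dots\otimes\Tt\otimes\dots\otimes\Kk)$, with $\Tt$ in the $k$th
leg.

This is a morphism from our extension to the Toeplitz extension tensored with
$C(T)$ and compact operators. It is the identity on the ideal. By
\eqref{eq:face}, on the corner $C(T)p_\Omega$ of the quotient it is the pullback
along $(z,t)\mapsto\gamma^\vee(z)t$. In $K$-theory this pullback is
$x\mapsto x+[z]\wedge\iota_\gamma x$. For $x\in\bigwedge P$, the Toeplitz
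boundary map sends $x$ to $0$ and $[z]\wedge x$ to $\pm x$.
\end{proof}

The following symmetry accounts for the sign in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:flip}
There is an isomorphism $C(G_q^c)\cong C(G_q^{\bar c})$ that induces the map
$w\mapsto w^{-1}$ on $W$.
\end{lem}

\begin{proof}
The modules $V_\lambda$ and their inner products are defined over $\mathbb R$,
so there is a conjugate-linear $*$-automorphism of $\Oo(G_q)$ fixing the entries
of each $u^\lambda$. Compose it with the unitary antipode and then with the
involution. The result is a $*$-automorphism that takes degree $(\lambda,\mu)$
to degree $(\mu,\lambda)$. This flip of $\Gamma$ carries $\sigma_c$ to
$\sigma_{\bar c}$, so we obtain an isomorphism of the twisted algebras. Its
effect on $W$ depends only on its effect on graded ideals, and can be computed
for $c=1$. In that case the stabiliser in $\widehat\Gamma$ of each point of
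$Y_w$ is $\Gamma_w^\perp$, and the flip takes $\Gamma_w$ to $\Gamma_{w^{-1}}$.
\end{proof}

\begin{prp}\label{prp:rigid}
Condition~(2) of Theorem~\ref{thm:main} implies condition~(3).
\end{prp}

\begin{proof}
Fix an isomorphism $A\otimes\Kk\to A'\otimes\Kk$, and let $\phi$ be as in
Lemma~\ref{lem:bruhat}. It takes atoms to atoms, say $\phi(s_i)=s'_{f(i)}$. If
$|I|=1$ we are done, so suppose that $|I|\ge2$. For $i\neq j$, the elements of
$W$ that lie above no atoms other than $s_i,s_j$ form the dihedral group
$\ip{s_i,s_j}$. Counting them shows that $f$ is an isomorphism of Coxeter
graphs. We use it to identify $I'$ with $I$ and $W'$ with $W$. We do not yet
know that the Cartan matrices agree.

An automorphism of the Bruhat order of an irreducible Coxeter group of rank at
least three that fixes the generators is either the identity or inversion
\cite[Theorem~2.3.5]{BB}. In rank two, $\phi$ either fixes or exchanges the two
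elements of length two. So, after replacing $c'$ by $\overline{c'}$ using
Lemma~\ref{lem:flip} if necessary, we may assume that $\phi$ fixes every element
of length at most two. We will prove~(3) with $\epsilon=1$.

The stable isomorphism induces parity-preserving group isomorphisms
$L_w\colon\bigwedge P\to\bigwedge P'$ such that
$\operatorname{tr}'_{\phi(w)}\circ L_w$ is a positive multiple of
$\operatorname{tr}_w$. By Lemma~\ref{lem:index}, if $v\lessdot w=vs_\gamma$ and
$\phi(w)=\phi(v)s_{\gamma'}$, with $\gamma$ and $\gamma'$ positive, then
\begin{equation}\label{eq:commute}
L_w\iota_\gamma=\iota_{\gamma'}L_v.
\end{equation}
By \eqref{eq:koszul}, both $L_v$ and $L_w$ then carry $\ker\iota_\gamma$ onto
$\ker\iota_{\gamma'}$.

For any $w$ and $k$, one of $w$ and $ws_k$ covers the other, so
$L_w(\ker\iota_{\alpha_k})$ contains $1$. As
$\bigcap_k\ker\iota_{\alpha_k}=\ZZ1$, we get $L_w(1)=\pm1$. Comparing traces
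gives
\begin{equation}\label{eq:unital}
L_w(1)=1\quad\text{and}\quad
\operatorname{tr}'_{\phi(w)}\circ L_w=\operatorname{tr}_w
\quad\text{for all }w\in W.
\end{equation}

Fix distinct $i,j\in I$. Since $\phi$ fixes $s_i$ and every $s_is_k$, the map
$L_{s_i}$ carries $\ker\iota_{\alpha_k}$ onto $\ker\iota_{\alpha'_k}$ for every
$k$. Intersecting over $k\neq i$, and over $k\ne i,j$, we find signs
$\epsilon_1,\epsilon_2$ and an integer $n$ with
\begin{equation}\label{eq:signs}
L_{s_i}(\varpi_i)=\epsilon_1\varpi_i'\quad\text{and}\quad
L_{s_i}(\varpi_j\wedge\varpi_i)=\epsilon_2\,\varpi_j'\wedge\varpi_i'+n.
\end{equation}
Applying \eqref{eq:commute} for $s_i\lessdot s_is_j$ to the second equation
gives $L_{s_is_j}(\varpi_i)=\epsilon_2\varpi_i'$.

Let $(v,\epsilon_*)$ be either $(s_i,\epsilon_1)$ or $(s_is_j,\epsilon_2)$. In
both cases $v\varpi_i=\varpi_i-\alpha_i$. The Dynkin diagram is connected, so
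$i$ has a neighbour; let $k$ be any neighbour, and put $\gamma=v^{-1}\alpha_k$.
Then $\ip{\varpi_i,\gamma^\vee}=-\ip{\alpha_i,\alpha_k^\vee}>0$. So $\gamma$ is
positive, and $s_kv=vs_\gamma$ covers $v$. Evaluating \eqref{eq:commute} at
$\varpi_i$ and using \eqref{eq:unital}, we obtain
\[
0<-\ip{\alpha_i,\alpha_k^\vee}=\epsilon_*\ip{\varpi_i',{\gamma'}^\vee}.
\]
Since $\gamma'$ is positive, $\epsilon_*=1$. When $v=s_i$, the map $\phi$ fixes
$s_kv$, so $\gamma'=s_i\alpha_k'$ and the equation says that
$\ip{\alpha_i,\alpha_k^\vee}=\ip{\alpha'_i,{\alpha'_k}^\vee}$. Hence $f$ is an
isomorphism of Dynkin diagrams.

Finally, since $\epsilon_2=1$, equations \eqref{eq:trace}, \eqref{eq:unital} and
\eqref{eq:signs} show that $\Theta_{s_i}(\varpi_j,\varpi_i)$ and
$\Theta'_{s_i}(\varpi'_j,\varpi'_i)$ differ by an integer. We have
$s_i\varpi_j=\varpi_j$ and
$(s_i\varpi_i,\varpi_i)=(\varpi_i,\varpi_i)-(\alpha_i,0)$. So \eqref{eq:theta}
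gives
\[
\exp\big(2\pi\mathrm i\,\Theta_{s_i}(\varpi_j,\varpi_i)\big)
=\theta_c(\alpha_i,\varpi_j)=t_{ij}(c).
\]
The same holds for $c'$, and therefore $t_{ij}(c')=t_{ij}(c)$.
\end{proof}

\section{The graded algebra forgets \texorpdfstring{$q$}{q} and its sign}
\label{sec:deformation}

We now show that the graded $C^*$-algebras $A_q$, $-1<q<1$, are all isomorphic,
and that $A_{-q}$ is a twist of $A_q$. We then complete the proof of
Theorem~\ref{thm:main} and draw its consequences. A dot denotes differentiation
with respect to $q$.

\subsection{Norm continuity of the intertwiners}

Let $\kappa$ be the projection of $V\otimes V$ onto the orthogonal complement of
$\{\xi_w\otimes\xi_w:w\in W\}$, and put
\[
M=1+\sum_{j=1}^{N-1}\kappa_{j,j+1}\in\Bb(V^{\otimes N}).
\]
In the language of spin chains, $M-1$ counts kinks. The next lemma says that one
letter of a word can increase $M$ only by a bounded factor, however long the
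chain is. Its proof is an operator version of the Foster--Lyapunov drift
argument for Markov chains.

\begin{lem}\label{lem:kinks}
Fix $i\in I$ and $0<q_0<1$. Write $U=U_i^\rho$, and put $\bU_j=U_j\cdots U_1$ on
$V^{\otimes N}\otimes\ell^2$, where now $U_j$ denotes $U$ acting on the $j$th
copy of $V$. There is a constant $C$ such that, for all $N$, all $|q|\le q_0$
and all $\eta$,
\[
\bU_N^*M\bU_N\le CM\quad\text{and}\quad
|\ip{\bU_N^*\dot\bU_N\eta,\eta}|\le C\ip{M\eta,\eta}.
\]
\end{lem}

\begin{proof}
Fix $r\in(q_0,1)$. Below, $C$ denotes various constants that depend only on $G$,
$q_0$ and $r$. For $\xi$ of weight $\lambda$ put
$U_\infty(\xi\otimes\delta_n)=\xi\otimes\delta_{n-\ip{\lambda,\alpha_i^\vee}}$,
with $\delta_k=0$ for $k<0$. The operator $U$ changes the index $n$ by a bounded
amount, and
\begin{equation}\label{eq:decay}
\|(U-U_\infty)(\xi\otimes\delta_n)\|+\|\dot U(\xi\otimes\delta_n)\|
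\le Cr^n\|\xi\|.
\end{equation}
Indeed, this is clear for \eqref{eq:su2} and passes to $u_1\cdots u_m$. It
passes to $U$ because the string bases are analytic in $q$ and consist of weight
vectors.

For $w\in W$ let $m=\ip{w\rho,\alpha_i^\vee}\neq0$. Call $w$ \emph{upper} if
$m>0$ and \emph{lower} if $m<0$. Accordingly $\xi_w$ is at the top or the bottom
of an $i$-string, and \eqref{eq:su2} shows the following.
\begin{itemize}
\item If $w$ is upper, then $U(\xi_w\otimes\delta_n)$ involves only $\delta_k$
    with $k\le n$, and its component in $V\otimes\delta_n$ is
    $\pm q_i^{nm}\xi_{s_iw}\otimes\delta_n$. In particular
    $U(\xi_w\otimes\delta_0)=\pm\xi_{s_iw}\otimes\delta_0$, independently of
    $q$.
\item If $w$ is lower, then $U(\xi_w\otimes\delta_n)$ involves only $\delta_k$
    with $k\ge n$, and its component in $V\otimes\delta_n$ has norm
    $|q_i|^{(n+1)|m|}$.
\end{itemize}
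Call a pair $(w,n)$ \emph{inert} if $w$ is upper and $n=0$, and \emph{active}
otherwise. For active pairs the component just described has norm at most $q_0$.

Let $p$ be the projection onto the span of the $\xi_w\otimes\delta_n$ with
$(w,n)$ inert. Define $d\in\Bb(\ell^2)$ by $d\delta_n=r^n\delta_n$, and put
$g=(1-p)(1\otimes d)$. The operator $U^*\dot U$ is skew-adjoint, vanishes on the
range of $p$, and changes $n$ by a bounded amount. So \eqref{eq:decay} gives
\begin{equation}\label{eq:one}
|\ip{U^*\dot U\eta,\eta}|\le C\ip{g\eta,\eta}.
\end{equation}

Now work on $V\otimes V\otimes\ell^2$. Given $\eta$, write
\[
\eta'=(1-\kappa)\eta=\sum_{w,n}\eta_{w,n}\,\xi_w\otimes\xi_w\otimes\delta_n,
\qquad
s^2=\sum_{(w,n)\text{ active}}r^n|\eta_{w,n}|^2.
\]
Since $g_1$ commutes with $\kappa$, we have
$s^2\le\ip{g_1\eta,\eta}\le s^2+\|\kappa\eta\|^2$. Say that an operator $X$ is
\emph{small} if $\|X(\xi_w\otimes\xi_w\otimes\delta_n)\|$ is at most $Cr^n$ for
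active pairs and is zero for inert pairs. Then $\|X\eta'\|\le Cs$ by the
Cauchy--Schwarz inequality. By \eqref{eq:decay} and the formula for inert pairs,
$\kappa U_2U_1$ is small. Hence
\begin{equation}\label{eq:two}
U_1^*U_2^*\kappa U_2U_1\le C(g_1+\kappa).
\end{equation}

Let $h\in\Bb(V)$ be $-1$ on $\xi_w$ for $w$ upper, $+1$ on $\xi_w$ for $w$
lower, and $0$ on all other weight spaces. Put $f=h\otimes d$ and
$Y=f_1-U_1^*f_2U_1$. Then $Y$ is self-adjoint and small, and $\|Y\|\le2$. The
compression of $Y$ to the range of $1-\kappa$ is diagonal in the basis
$\xi_w\otimes\xi_w\otimes\delta_n$. This is because $Y$ preserves the weight of
the second leg, and because by \eqref{eq:degree} the weight of a component of
$U(\xi_w\otimes\delta_n)$ determines the change in $n$.

Let $\mathsf p_k$ be the squared norm of the component of
$U(\xi_w\otimes\delta_n)$ in $V\otimes\delta_k$. The diagonal entry of $Y$ at
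$(w,n)$ is $\sum_k\mathsf p_k(r^k-r^n)$ if $w$ is upper, and
$\sum_k\mathsf p_k(r^n-r^k)$ if $w$ is lower. All terms are nonnegative, and for
an active pair the sum is at least $\varepsilon r^n$, where
$\varepsilon=(1-q_0^2)(1-r)$. So
\[
\ip{Y\eta,\eta}\ge\varepsilon s^2-Cs\|\kappa\eta\|-2\|\kappa\eta\|^2
\ge\tfrac\varepsilon2s^2-C\|\kappa\eta\|^2,
\]
and consequently
\begin{equation}\label{eq:drift}
g_1\le\tfrac2\varepsilon(f_1-U_1^*f_2U_1)+C\kappa.
\end{equation}

Apply \eqref{eq:drift} in the copies $j,j+1$ of $V$, and conjugate by
$\bU_{j-1}$, which commutes with $\kappa_{j,j+1}$. On summing over $j<N$, the
contractions $\bU_{j-1}^*f_j\bU_{j-1}$ telescope. As $g_N\le1$, this gives
\begin{equation}\label{eq:sum}
\sum_{j=1}^N\bU_{j-1}^*g_j\bU_{j-1}\le CM.
\end{equation}
Since $\bU_N^*\kappa_{j,j+1}\bU_N=\bU_{j+1}^*\kappa_{j,j+1}\bU_{j+1}$, the first
assertion follows from \eqref{eq:two} and \eqref{eq:sum}. Since
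$\bU_N^*\dot\bU_N=\sum_j\bU_{j-1}^*U_j^*\dot U_j\bU_{j-1}$, the second follows
from \eqref{eq:one} and \eqref{eq:sum}.
\end{proof}

\begin{prp}\label{prp:continuous}
The unitaries $R$ of Lemma~\ref{lem:intertwiners}(2) and~(3) are locally
Lipschitz functions of $q\in(-1,1)$ for the operator norm. Hence the maps
$\psi_\bj^q$ of \eqref{eq:psi} are norm continuous in $q$.
\end{prp}

\begin{proof}
Let $|q|\le q_0<1$, and let $\bi$ be any word, of length $l$. Operators acting
on different copies of $V$ and on different legs of $H_\bi$ commute. So
\[
J_N\eta=\bU_N^{(1)}\cdots\bU_N^{(l)}(\xi_e^{\otimes N}\otimes\eta),
\]
where $\bU_N^{(k)}$ is the unitary of Lemma~\ref{lem:kinks} for the letter
$i_k$, acting on the $k$th leg. We have
$M\xi_e^{\otimes N}=\xi_e^{\otimes N}$. The product rule and
Lemma~\ref{lem:kinks} therefore give
$|\ip{J_N^*\dot J_N\eta,\eta}|\le(C+\dots+C^l)\|\eta\|^2$. As $J_N^*\dot J_N$ is
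skew-adjoint,
\begin{equation}\label{eq:berry}
\sup_N\sup_{|q|\le q_0}\|J_N^*\dot J_N\|<\infty.
\end{equation}

Let $R\colon H\to H'$ be either of the two unitaries. It satisfies
$(1\otimes R)J_N=J_N'R$. In case~(2), $J_N$ and $J'_N$ belong to $\bi$ and
$\bj$, and we let $H_{\le h}$ be the span of the vectors of height at most $h$.
In case~(3), $J_N$ is the isometry for the word $(1)$ tensored with $z^N$, while
$J_N'$ belongs to $(1,1)$, and we let
$H_{\le h}=\operatorname{span}\{\delta_0,\dots,\delta_h\}\otimes L^2(\TT)$. In
both cases $D=R^*\dot R$ is bounded on each $H_{\le h}$, and its compression to
$H_{\le0}$ is zero.

Take $\eta,\zeta\in H_{\le h}$. Differentiate $(1\otimes R)J_N\eta=J_N'R\eta$
and take the inner product with $(1\otimes R)J_N\zeta=J_N'R\zeta$. This yields
\[
\ip{D\eta,\zeta}=\ip{(1\otimes D)J_N\eta,J_N\zeta}
+\ip{J_N^*\dot J_N\eta,\zeta}-\ip{J_N'^*\dot J_N'R\eta,R\zeta}.
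\]
By Lemma~\ref{lem:intertwiners}(1), the vectors $J_N\eta$ and $J_N\zeta$ lie in
$V^{\otimes N}\otimes H_{\le h}$, and their distances from
$V^{\otimes N}\otimes H_{\le0}$ tend to zero. So the first term on the right
tends to zero. By \eqref{eq:berry} we get
$|\ip{D\eta,\zeta}|\le C\|\eta\|\|\zeta\|$ with $C$ independent of $h$. Thus
$\|\dot R\eta\|\le C\|\eta\|$ on a dense subspace, and we integrate in $q$.
\end{proof}

\subsection{Passing from \texorpdfstring{$q$ to $-q$}{q to -q}}

The following lemma combines Johnson's averaging argument \cite{Joh} with
patching by a quasicentral approximate unit \cite{Arv}. Let $w\in W$ have length
$l\ge1$, and let $T$ act on $\Tt^{\otimes l}$ through the $Q$-grading of $H_w$.

\begin{lem}\label{lem:lift}
Let $B$ be a separable unital nuclear $C^*$-algebra with an action of $T$. Let
$\tau,\tau'\colon B\to\Tt^{\otimes l}/\Kk(H_w)$ be equivariant unital
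$*$-homomorphisms with $\|\tau-\tau'\|<\varepsilon<1$. Then there is a
degree-preserving unitary $Z\in\Bb(H_w)$ such that $\|Z-1\|\le2\varepsilon$ and
$\tau'=\Ad Z\circ\tau$ in the Calkin algebra.
\end{lem}

\begin{proof}
By \cite{Haa}, $B$ has an approximate diagonal of norm at most one. That is,
there are $m_n$ in the unit ball of the projective tensor product
$B\mathbin{\widehat\otimes}B$ whose images under multiplication tend to $1$,
with $xm_n-m_nx\to0$ for all $x\in B$. Apply $x\otimes y\mapsto\tau'(x)\tau(y)$
to $m_n$, lift the result to $\Tt^{\otimes l}$, and average over $T$. For large
$n$ and suitable lifts we obtain degree-preserving operators $X_n$ such that
$\|X_n-1\|<\varepsilon$ and $\tau'(x)X_n-X_n\tau(x)\to0$ modulo compact
operators for each $x\in B$.

Let $S_j$ and $S_j'$ be lifts of $\tau(x_j)$ and $\tau'(x_j)$ for a dense
sequence $(x_j)$ in $B$. After passing to a subsequence, $S_j'X_n-X_nS_j$ has
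essential norm less than $2^{-n}$ for $j\le n$. Convex combinations of
degree-preserving finite-rank projections provide an increasing approximate unit
$(h_n)$ of $\Kk(H_w)$ that is quasicentral for all $S_j$ and $S_j'$. Put
$f_n=(h_{n+1}-h_n)^{1/2}$. Thinning out $(h_n)$, we may assume that
\[
[f_n,S_j],\qquad[f_n,S_j']\qquad\text{and}\qquad f_n(S_j'X_n-X_nS_j)
\]
have norm less than $2^{-n}$ for $j\le n$. The strongly convergent sum
$X=h_1+\sum_nf_nX_nf_n$ preserves degrees and satisfies
$\|X-1\|\le\varepsilon$. Each $S_j'X-XS_j$ is a norm-convergent sum of compact
operators. So $X$ is invertible and intertwines $\tau$ with $\tau'$, and
$Z=X|X|^{-1}$ has the required properties.
\end{proof}

\begin{thm}\label{thm:constant}
For all $p,q\in(-1,1)$ there is a graded isomorphism $A_p\cong A_q$.
\end{thm}

\begin{proof}
Since $(-1,1)$ is connected, it is enough to fix $p$ and treat $q$ near $p$. We
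prove by induction on the size of a lower set $X$ that, for $q$ near $p$, there
are degree-preserving unitaries $Z_v(q)\in\Bb(H_v)$, $v\in X$, such that
$Z_v(q)\to1$ in norm as $q\to p$ and $\Phi_q=\bigoplus_{v\in X}\Ad Z_v(q)$
carries $A_p^X$ onto $A_q^X$. Such an isomorphism is graded. For $X=\{e\}$ both
algebras are $C(T)$.

Suppose that the claim holds for $X$, and let $w$ be minimal in $W\setminus X$,
of length $l$. By Lemma~\ref{lem:series} there is a graded unital homomorphism
$\tau_q\colon A_q^X\to C(T,\Tt^{\otimes l}/\Kk(H_w))$ such that
\begin{equation}\label{eq:pullback}
A_q^{X\cup\{w\}}=\{(y,f)\in A_q^X\oplus C(T,\Bb(H_w)):
f\text{ lifts }\tau_q(y)\}.
\end{equation}
By \eqref{eq:face} and \eqref{eq:psi}, for each $k$ there are $\bj$, $\gamma$
and $v\in X$, independent of $q$, such that
\[
\operatorname{ev}_{k,z}\big(\tau_q(y)(t)\big)
=D_z\,\psi_\bj^q(y_v)(\gamma^\vee(z)t)\,D_z^*.
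\]
The maps $\operatorname{ev}_{k,z}$ jointly compute the norm of
$\Tt^{\otimes l}/\Kk(H_w)$. So Proposition~\ref{prp:continuous} gives
\[
\|\tau_q\circ\Phi_q-\tau_p\|
\le\max_k\big(\|\psi_\bj^q-\psi_\bj^p\|+2\|Z_v(q)-1\|\big)\to0
\quad\text{as }q\to p.
\]

Evaluate $\tau_p$ and $\tau_q\circ\Phi_q$ at $1\in T$. By \eqref{eq:degree}, the
resulting maps are equivariant for the action of $T$ on $A_p^X$ in which degree
$(\nu,\mu)$ has weight $w\mu-\nu$. The algebra $A_p^X$ is of type~I by
Lemma~\ref{lem:series}. So Lemma~\ref{lem:lift} provides degree-preserving
unitaries $Z_w(q)\to1$ with
$\tau_q(\Phi_q(y))(t)=\Ad Z_w(q)(\tau_p(y)(t))$ for $t=1$. For $y$ of degree
$(\nu,\mu)$, both sides depend on $t$ only through the factor $\mu(t)$, so the
equality holds for all $t$. By \eqref{eq:pullback} the claim holds for
$X\cup\{w\}$.
\end{proof}

That a change in the sign of $q$ can be absorbed by a twist is a familiar
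algebraic fact; compare \cite{NY1, CFLW}. We need it in the following form.

\begin{lem}\label{lem:sign}
There is a twist $c_0$ with $\theta_{c_0}(\beta,\mu)=(-1)^{(\beta,\mu)}$ such
that $(A_q)_{\sigma_{c_0}}\cong A_{-q}$ as graded $C^*$-algebras for all
$q\in(0,1)$.
\end{lem}

\begin{proof}
Put $\varepsilon_i(\lambda)=(-1)^{(\lambda,\alpha_i)}$. Order $I$, and choose
characters $\chi_i\colon P\to\TT$ with $\chi_i(\alpha_j)=\varepsilon_i(\alpha_j)$
for $i<j$ and $\chi_i(\alpha_j)=1$ for $i\ge j$. Then
\begin{equation}\label{eq:chi}
\chi_i(\alpha_j)=\varepsilon_j(\alpha_i)\chi_j(\alpha_i)\in\{1,-1\}
\quad\text{for all }i,j.
\end{equation}
Regard characters of $P$ as operators on weight modules. On a unitary
$U_q(\mathfrak g)$-module $H$ define
\[
K_i'=\varepsilon_iK_i,\qquad F_i'=\chi_iF_i,\qquad
E_i'=(-1)^{d_i}\varepsilon_i\chi_i^{-1}E_i.
\]
These operators satisfy the relations of $U_{-q}(\mathfrak g)$, including those
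for the involution. Indeed, the relations involving a single index, or $K_i'$,
are immediate, and $[E_i',F_j']=0$ for $i\ne j$ is \eqref{eq:chi}. Up to a
common factor, the $k$th term of a Serre relation is multiplied by
$(-1)^{k(\alpha_i,\alpha_j)}$, which is also the factor by which its Gaussian
binomial coefficient changes. So we obtain a bijection $H\mapsto H'$ from
unitary modules for $q$ to unitary modules for $-q$, preserving weights and
morphisms.

By \eqref{eq:chi} there is a function $c\colon P\times P\to\TT$ with
\[
c(\lambda-\alpha_i,\mu)=\chi_i(\mu)c(\lambda,\mu),\qquad
c(\lambda,\mu-\alpha_i)=\varepsilon_i(\lambda)\chi_i(\lambda)c(\lambda,\mu),
\]
which equals $1$ on pairs from a set of representatives of $P/Q$ containing $0$.
These equations show that $c$ is a twist with
$\theta_c(\alpha_i,\mu)=\varepsilon_i(\mu)$. They also show that multiplication
by $c$ is a unitary module map $H_1'\otimes H_2'\to(H_1\otimes H_2)'$. Put
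$c_0=\bar c$. Then identifying the matrix coefficients of $H'$ with those of $H$
is a graded isomorphism from $\Oo(G_{-q})$ onto $\Oo(G_q)$ with its product
twisted by $\sigma_{c_0}$. It respects the involutions, since the same matrices
are unitary on both sides.

We therefore have a graded $*$-homomorphism
$\Oo(G_q)\to(A_{-q})_{\bar\sigma_{c_0}}$ with dense range. Extending it to
$A_q=C(G_q)$ and twisting back gives a graded surjection
$(A_q)_{\sigma_{c_0}}\to A_{-q}$. The algebras $C(T,\Kk(H_w))$ have no
nontrivial graded ideals. So by Lemma~\ref{lem:series} both lattices of graded
ideals have length $|W|$, and the surjection is injective.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies~(2), and (2) implies~(3) by Proposition~\ref{prp:rigid}.

Assume~(3). We may identify $G'$ with $G$ using $f$, and by
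Lemma~\ref{lem:flip} we may suppose that $\epsilon=1$. The bicharacter
$\theta=\theta_{c'}\overline{\theta_c}$ then satisfies
$\theta(\alpha_i,\varpi_j)=1$ for $i\ne j$. So
$\theta(\alpha_i,\mu)=\zeta_i^{\ip{\mu,\alpha_i^\vee}}$, where
$\zeta_i=\theta(\alpha_i,\varpi_i)$. Since $\theta$ is alternating on $Q$,
\[
\zeta_i^2=1\quad\text{and}\quad
\zeta_i^{\ip{\alpha_j,\alpha_i^\vee}}=\zeta_j^{\ip{\alpha_i,\alpha_j^\vee}}.
\]
Hence $\zeta_i=\zeta_j$ across a single or triple edge of the Dynkin diagram,
and $\zeta_j=1$ at the long end of a double edge. The diagram is connected and
has at most one multiple edge. So either $\zeta_i=1$ for all $i$, or
$\zeta_i=(-1)^{d_i}$ for all $i$. That is, $\theta=1$ or $\theta=\theta_{c_0}$.

It follows that $\sigma_{c'}$ is cohomologous to $\sigma_c$ or to
$\sigma_{c_0}\sigma_c$. By Lemma~\ref{lem:sign}, $C(G_{q'}^{c'})$ is isomorphic
to $(A_{q'})_{\sigma_c}$ or to $(A_{-q'})_{\sigma_c}$. Both are isomorphic to
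$(A_q)_{\sigma_c}=C(G_q^c)$ by Theorem~\ref{thm:constant}.
\end{proof}

For an alternating bicharacter $\omega$ of $P$, write $G_q^\omega$ for the
Levendorskii--Soibelman quantum group defined by a $2$-cocycle with commutator
bicharacter $\omega$.

\begin{cor}\label{cor:LS}
Let $\omega,\omega'$ be alternating bicharacters of $P$, and let
$q,q'\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item $C(G_q^\omega)\cong C(G_{q'}^{\omega'})$;
\item $C(G_q^\omega)$ and $C(G_{q'}^{\omega'})$ are Morita equivalent; and
\item one of $(f^*\omega')\,\omega$ and $(f^*\omega')\,\overline\omega$ is
    $W$-invariant for some diagram automorphism $f$.
\end{enumerate}
For each $\omega$, only finitely many $\omega'$ satisfy these conditions.
\end{cor}

\begin{proof}
Here $t_{ij}=\omega(\alpha_i,\varpi_j)$. The reflection $s_i$ fixes $\varpi_j$
for $j\neq i$ and sends $\varpi_i$ to $\varpi_i-\alpha_i$. So an alternating
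bicharacter is $W$-invariant exactly when all its $t_{ij}$ equal $1$, and the
equivalence follows from Theorem~\ref{thm:main}. By the preceding proof, a
$W$-invariant alternating bicharacter has one of two possible restrictions to
$Q\times P$. Since $P/Q$ is finite, there are finitely many of them.
\end{proof}

For example, let $G=\SU(3)$, with
$\omega(\varpi_1,\varpi_2)=e^{2\pi\mathrm i\vartheta}$ and
$\omega'(\varpi_1,\varpi_2)=e^{2\pi\mathrm i\vartheta'}$. The two algebras are
Morita equivalent if and only if $2\vartheta'\equiv\pm2\vartheta$ modulo $\ZZ$.

The quantum groups $\SU_q^\tau(n)$ of \cite{NY1} are indexed by tuples
$\tau=(\tau_1,\dots,\tau_{n-1})$ of $n$th roots of unity. Their $C^*$-algebras
are of type~I and are all $KK$-equivalent, but few of them are isomorphic.

\begin{cor}\label{cor:SUn}
Let $n\ge3$ and $q,q'\in(0,1)$. Then $C(\SU_q^\tau(n))$ and
$C(\SU_{q'}^{\tau'}(n))$ are isomorphic, or equivalently Morita equivalent, if
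and only if $\tau'$ is one of $\tau$, $\bar\tau$ and their reversals.
\end{cor}

\begin{proof}
The twist defining $\SU_q^\tau(n)$ is $Q$-invariant in its second variable and
satisfies $c(\alpha_i,\varpi_j)=\tau_i^j$ \cite[Section~2.2]{NY1}. So
$t_{ij}=\tau_i^j$. Since $n\ge3$, one of $1$ and $n-1$ differs from $i$, and so
these numbers determine $\tau_i$. The nontrivial diagram automorphism replaces
$\tau_i$ by $\overline{\tau_{n-i}}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} fails at $q=1$. In rank one its invariant is empty, and
yet $C(\SU(2))$ has the noncommutative twist $C(\SU_{-1}(2))$.

We also used that $G$ is simple. For semisimple $G$, an automorphism of the
Bruhat order may invert some factors of $W$ and not others, and the proof of
Proposition~\ref{prp:rigid} needs each node of the diagram to have a neighbour.
We do not know the classification in that case. For instance, let
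$G=\SU(2)^3$, let $\omega$ be generic, and let $\omega'$ be obtained from
$\omega$ by conjugating the single value $\omega(\varpi_1,\varpi_2)$. Are
$C(G_q^\omega)$ and $C(G_q^{\omega'})$ isomorphic?
\end{rmk}

\end{document}
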